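\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alg}{\mathcal{A}}

\begin{document}
\title[MV-pairs and reflections]{A short proof of the representation theorem for MV-algebras by MV-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Jen\v ca says that MV-effect algebras are, up to isomorphism, the
orbit spaces $B/{\sim_G}$ of {\em MV-pairs} $(B,G)$, which consist of a Boolean
algebra and a suitable group of its automorphisms. We give a short proof of both
directions. The main observation is that the reflections $x\mapsto c\ominus x$
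of an MV-effect algebra $M$ induce automorphisms of the Boolean algebra
R-generated by $M$, and that finitely many of them move any given element
into $M$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an MV-effect algebra, and let $B(M)$ be the Boolean algebra
R-generated by its underlying lattice. Jen\v ca showed in \cite{Jen04} that the
identity of $M$ extends to a morphism of effect algebras $\phi_M:B(M)\to M$. In
\cite{Jen07} he introduced MV-pairs and proved a representation theorem in two
parts. First, the orbit space of every MV-pair is an MV-effect algebra. Second,
$B(M)$ and the group $G(M)$ of its $\phi_M$-preserving automorphisms form an
MV-pair whose orbit space is $M$.

MV-pairs were studied further in \cite{DHJ} and \cite{Pul}, and Vetterlein
\cite{Vet} obtained MV-algebras from group actions under other axioms. There are
also related representations by Boolean inverse semigroups. Lawson and Scott
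\cite{LS} treat countable MV-algebras by means of Bratteli diagrams, and Wehrung
\cite{Weh} treats positive cones of abelian lattice-ordered groups by means of
the dimension monoid of a lattice.

The purpose of this paper is to simplify the proof of Jen\v ca's theorem. In
\cite{Jen07}, the second part rests on eight auxiliary statements, in which
isomorphisms between intervals of $B(M)$ are constructed, glued together and
extended to automorphisms. We replace this construction by one explicit
involution $\rho_c$ of $B(M)$ for each $c\in M$. Every element of $B(M)$ is the
symmetric difference of a chain $x_1\leq\dots\leq x_n$ in $M$, and
$$
\rho_{x_2}(x_1+x_2+x_3+\dots+x_n)=(x_2\ominus x_1)+x_3+\dots+x_n.
$$
So $n-1$ reflections move the element into $M$, and both axioms of an MV-pair
follow in a few lines. For the first part, we show that any two orbits have
representatives whose Boolean meet and join represent the meet and join of the
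orbits. The defining identity of MV-effect algebras then descends from the
Boolean algebra. This avoids the results on Riesz decomposition and
interpolation used in \cite{Jen07}.

Only the elementary facts recalled in Section~2 are assumed. In particular, we
use neither lattice-ordered groups nor subdirect representations, and we include
a proof that $\phi_M$ exists.

The reflections are modelled on the reversals of real intervals in
\cite[Example~3.4]{Jen07}, which play no role in the proofs there. The way we
use them is an algebraic form of sorting by prefix reversals \cite{GP}.

\section{Definitions and basic relationships}

An {\em effect algebra} \cite{FB} is a set $E$ with constants $0,1$ and a partial
binary operation $\oplus$ subject to the following axioms. In the first two, if
one side exists then so does the other.
\begin{enumerate}
\item[(E1)] $a\oplus b=b\oplus a$.
\item[(E2)] $(a\oplus b)\oplus c=a\oplus(b\oplus c)$.
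\item[(E3)] For each $a$, the equation $a\oplus x=1$ has exactly one solution
$x=a'$.
\item[(E4)] $a\oplus 1$ exists only for $a=0$.
\end{enumerate}
If $a\oplus c=b$, then $c$ is determined by $a$ and $b$, and we write $a\leq b$
and $c=b\ominus a$. The relation $\leq$ is a partial order with bounds $0$ and
$1$. For every $c$, the mapping $x\mapsto c\ominus x$ is an order-reversing
involution of $[0,c]$; for $c=1$ it is $x\mapsto x'$. A {\em morphism} is a
mapping that preserves $1$ and all existing sums. It then preserves $\leq$,
$\ominus$ and ${}'$. An {\em isomorphism} is a bijective morphism whose inverse
is a morphism. These basic facts can be found in \cite{DP}.

An {\em MV-effect algebra} is an effect algebra that is a lattice under $\leq$
and satisfies
\begin{equation}\label{eq:mv}
(a\vee b)\ominus a=b\ominus(a\wedge b).
\end{equation}
By \cite{CK}, these structures correspond one-to-one to MV-algebras, the total
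addition being $a\oplus(a'\wedge b)$. In particular, their lattices are
distributive.

\medskip
\noindent{\bf Notation.} In a Boolean algebra, $a^\complement$ is the complement,
$a\setminus b=a\wedge b^\complement$, and $+$ is the symmetric difference. We
regard a Boolean algebra as an effect algebra whose sum is the join of disjoint
elements, but we never write $\oplus$ or $\ominus$ for its operations.
\medskip

A bounded distributive lattice $D$ is a $0,1$-sublattice of an essentially unique
Boolean algebra $B(D)$ that it generates, the algebra {\em R-generated} by $D$.
We need two standard properties \cite[Section~II.4]{Gra}.
\begin{enumerate}
\item[(R1)] Every $0,1$-lattice homomorphism from $D$ to a Boolean algebra
extends to a Boolean homomorphism on $B(D)$.
\item[(R2)] Every element of $B(D)$ has the form $x_1+\dots+x_n$, where $n\geq1$
and $x_1\leq\dots\leq x_n$ in $D$.
\end{enumerate}

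The next theorem, and the idea of proving it through finite sublattices, come
from \cite{Jen04}.

\begin{theorem}\label{thm:phi}
For every MV-effect algebra $M$, there is exactly one morphism of effect algebras
$\phi_M:B(M)\to M$ that fixes every element of $M$.
\end{theorem}
\begin{proof}
Let $D$ be a $0,1$-sublattice of $M$, and view $B(D)$ as the subalgebra of $B(M)$
generated by $D$. Prefixing $0$ if necessary, we may take $n$ even in (R2). The
element is then the disjoint join of the $x_{2i}\setminus x_{2i-1}$, so a
morphism $B(D)\to M$ fixing $D$ must send it to
$\bigoplus_i(x_{2i}\ominus x_{2i-1})$. Hence there is at most one such morphism.
As $B(M)$ is the directed union of the $B(D)$ with $D$ finite, it suffices to
construct one for each finite $D$; by uniqueness, they will be compatible.

Take a maximal chain $0=x_0<\dots<x_n=1$ in a finite $D$, and put
$p_i=x_i\setminus x_{i-1}$. For $d\in D$, the element $x_{i-1}\vee(d\wedge x_i)$
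is $x_{i-1}$ or $x_i$, so $d\wedge p_i$ is $0$ or $p_i$. Thus $p_1,\dots,p_n$ are
the atoms of $B(D)$. The sum of all $x_i\ominus x_{i-1}$ telescopes to $1$, and
$$
\bigvee_{i\in I}p_i\longmapsto\bigoplus_{i\in I}(x_i\ominus x_{i-1})
\qquad(I\subseteq\{1,\dots,n\})
$$
is a morphism $B(D)\to M$ that fixes each $x_i$.

Its value on an atom $p$ does not depend on the chain. Indeed, let
$p=y\setminus x=v\setminus u$, where $x\leq y$ and $u\leq v$ in $D$. The element
$y\wedge v=(x\wedge u)\vee p$ has join $y$ and meet $x\wedge u$ with $x$. By
\eqref{eq:mv} and symmetry,
$$
y\ominus x=(y\wedge v)\ominus(x\wedge u)=v\ominus u.
$$
Every element of $D$ lies on a maximal chain, so the morphism fixes $D$.
\end{proof}

An equivalence $\sim$ on an effect algebra is an {\em effect algebra congruence}
if it has the following properties, labelled as in \cite{Jen07}.
\begin{enumerate}
\item[(C2)] $a_1\sim a_2$ and $b_1\sim b_2$ imply
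$a_1\oplus b_1\sim a_2\oplus b_2$, provided both sums exist.
\item[(C5)] Every element equivalent to $b\oplus c$ has the form $b_1\oplus c_1$
with $b_1\sim b$ and $c_1\sim c$.
\item[(C6)] $a\sim b$ implies $a'\sim b'$.
\end{enumerate}
In the quotient, two classes have a sum precisely when they have representatives
$a,b$ for which $a\oplus b$ exists, and then $[a]\oplus[b]=[a\oplus b]$.

\section{From MV-pairs to MV-effect algebras}

Throughout this section, $B$ is a Boolean algebra and $G$ is a subgroup of
$\Aut(B)$. We denote the orbit of $a$ by $[a]$, write $a\sim_G b$ for $[a]=[b]$,
and put
$$
L(a,b)=\{a\wedge f(b):f\in G\}.
$$

\begin{definition}[\cite{Jen07}]
The pair $(B,G)$ is an {\em MV-pair} if the following hold for all $a,b\in B$.
\begin{enumerate}
\item[(MVP1)] If $f\in G$ and $a,f(a)\leq b$, then some $h\in G$ satisfies
$h(a)=f(a)$ and $h(b)=b$.
\item[(MVP2)] Every element of $L(a,b)$ lies below a maximal element of $L(a,b)$.
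\end{enumerate}
\end{definition}

We begin with two known consequences of (MVP1); compare \cite{Jen07,Pul}.

\begin{lemma}\label{lem:pairs}
Assume (MVP1). If $a_1\sim_G a_2$, $b_1\sim_G b_2$ and
$a_1\wedge b_1=a_2\wedge b_2=0$, then some $h\in G$ satisfies both $h(a_1)=a_2$
and $h(b_1)=b_2$.
\end{lemma}
\begin{proof}
Choose $g\in G$ with $g(b_1)=b_2$. The equivalent elements $g(a_1)$ and $a_2$ lie
below $b_2^\complement$. By (MVP1), some $k\in G$ sends $g(a_1)$ to $a_2$ and
fixes $b_2^\complement$, hence also $b_2$. Take $h=k\circ g$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Assume (MVP1). Then $\sim_G$ is an effect algebra congruence, $B/{\sim_G}$ is an
effect algebra, and $a\mapsto[a]$ is a morphism. Moreover, $[a]\leq[b]$ iff
$f(a)\leq b$ for some $f\in G$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:pairs} gives (C2), while (C5) and (C6) hold because $G$ consists
of automorphisms. In the quotient, (E1) is clear, and (E3) and (E4) follow from
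$[1]=\{1\}$ and (C6). For (E2), let $([a]\oplus[b])\oplus[c]$ exist, with
$a\wedge b=0$. The orbits $[a\vee b]$ and $[c]$ have disjoint representatives,
and after applying an element of $G$ to both, the first one is $a\vee b$. So we
may take $a,b,c$ pairwise disjoint, and both bracketings give $[a\vee b\vee c]$.

The mapping $a\mapsto[a]$ is a morphism by definition, so $f(a)\leq b$ implies
$[a]\leq[b]$. The converse follows from (C5).
\end{proof}

Condition \eqref{eq:unrelated} in the next proof is borrowed from the classical
comparison theory of projections, where one removes a maximal pair of equivalent
parts and is left with unrelated remainders. For the use of well-placed
representatives of orbits, compare also \cite{Vet}.

\begin{theorem}[{\cite[Theorem~3.9]{Jen07}}]\label{thm:first}
If $(B,G)$ is an MV-pair, then $\sim_G$ is an effect algebra congruence and the
quotient $\Alg(B,G)=B/{\sim_G}$ is an MV-effect algebra.
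\end{theorem}
\begin{proof}
By Lemma~\ref{lem:quotient}, it remains to show that any two orbits $[a],[b]$
have a meet and a join, and satisfy \eqref{eq:mv}. The set $L(a,b)$ does not
change when $b$ moves in its orbit. So, by (MVP2), we may assume that
$m=a\wedge b$ is maximal in $L(a,b)$. Then
\begin{equation}\label{eq:unrelated}
s\leq a\setminus b,\quad t\leq b\setminus a,\quad s\sim_G t
\quad\Longrightarrow\quad s=t=0.
\end{equation}
Indeed, Lemma~\ref{lem:pairs} gives $h\in G$ with $h(t)=s$ and $h(m)=m$. Thus
$a\wedge h(b)\geq m\vee s$, and maximality forces $s\leq m$. Hence $s=0$, and so
$t=0$.

We deduce from \eqref{eq:unrelated} that the lower bound $[a\wedge b]$ of $[a]$
and $[b]$ is the greatest one. Any lower bound has representatives $c\leq a$ and
$f(c)\leq b$, with $f\in G$. Put $d=c\wedge b$. As $d,f(d)\leq b$, (MVP1) gives
$k\in G$ with $k(d)=f(d)$ and $k(b)=b$. Replacing $f$ by $k^{-1}\circ f$, we may
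assume that $f(d)=d$. Now $t=f(c)\setminus a$ lies below $b\setminus a$ and is
disjoint from $d=f(d)$, so
$$
f^{-1}(t)\leq c\setminus d\leq a\setminus b.
$$
By \eqref{eq:unrelated}, $t=0$. Therefore $f(c)\leq a\wedge b$, which proves that
$[a]\wedge[b]=[a\wedge b]$.

Passing from $a,b$ to $a^\complement,b^\complement$ only interchanges
$a\setminus b$ and $b\setminus a$, so it preserves \eqref{eq:unrelated}. Hence
$[a]'\wedge[b]'=[a^\complement\wedge b^\complement]$, that is,
$[a]\vee[b]=[a\vee b]$. Finally,
\[
([a]\vee[b])\ominus[a]=[(a\vee b)\setminus a]=[b\setminus(a\wedge b)]
=[b]\ominus([a]\wedge[b]).\qedhere
\]
\end{proof}

\section{From MV-effect algebras to MV-pairs}

Fix an MV-effect algebra $M$ and write $\phi=\phi_M$. Let $G(M)$ be the group of
all $f\in\Aut(B(M))$ with $\phi\circ f=\phi$.

\begin{theorem}[{\cite[Theorem~4.1 and Corollary~4.8]{Jen07}}]\label{thm:second}
The pair $(B(M),G(M))$ is an MV-pair, its orbits are the fibres of $\phi$, and
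$[a]\mapsto\phi(a)$ is an isomorphism of $\Alg(B(M),G(M))$ onto $M$.
\end{theorem}

The proof uses two lemmas. The first one constructs the {\em reflections}
$\rho_c$, and the second one applies them.

\begin{lemma}\label{lem:reflect}
For every $c\in M$ there is $\rho_c\in G(M)$ such that, for $x\in M$,
$$
\rho_c(x)=
\begin{cases}
c\setminus(c\ominus x)&\text{if $x\leq c$,}\\
x&\text{if $x\geq c$.}
\end{cases}
$$
\end{lemma}
\begin{proof}
For arbitrary $x\in M$, put
$$
\rho_c(x)=\bigl(c\setminus(c\ominus(x\wedge c))\bigr)\vee(x\setminus c).
$$
This agrees with the prescribed values. The first term is obtained from
$x\wedge c$ by two mappings, each of which interchanges joins and meets. So the
two terms are $0,1$-lattice homomorphisms from $M$ to the two factors of
$B(M)\cong[0,c]\times[0,c^\complement]$. By (R1), $\rho_c$ extends to an
endomorphism of $B(M)$.

The endomorphism $\rho_c^2$ fixes the elements of $M$ above $c$. It also fixes
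each $x\in M$ below $c$, since
$$
\rho_c^2(x)=\rho_c(c)\setminus\rho_c(c\ominus x)=c\setminus(c\setminus x)=x.
$$
Every $x\in M$ equals $(x\wedge c)+c+(x\vee c)$, and $M$ generates $B(M)$. Thus
$\rho_c^2$ is the identity, and $\rho_c$ is an automorphism.

For $x\in M$, we have
$$
\phi(\rho_c(x))=\bigl(c\ominus(c\ominus(x\wedge c))\bigr)\oplus\phi(x\setminus c)
=\phi(x\wedge c)\oplus\phi(x\setminus c)=x.
$$
The uniqueness in Theorem~\ref{thm:phi} now gives $\phi\circ\rho_c=\phi$.
\end{proof}

\begin{lemma}\label{lem:sort}
Let $a\in B(M)$, $e\in M$ and $a\leq e$. Then some product of reflections sends
$a$ to $\phi(a)$ and fixes $e$.
\end{lemma}
\begin{proof}
Write $a=x_1+\dots+x_n$ as in (R2). Replacing each $x_i$ by $x_i\wedge e$, we may
assume that $x_n\leq e$. We use induction on $n$. If $n=1$, then $a=\phi(a)$ and
the empty product will do. If $n\geq2$, then $\rho_{x_2}$ fixes $x_2,\dots,x_n,e$
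and sends $x_1$ to $x_2+(x_2\ominus x_1)$. The two copies of $x_2$ cancel, so
$$
\rho_{x_2}(a)=(x_2\ominus x_1)+x_3+\dots+x_n.
$$
The $n-1$ terms on the right again form a chain in $M$ below $e$, and
$\phi(\rho_{x_2}(a))=\phi(a)$. Apply the induction hypothesis to $\rho_{x_2}(a)$.
\end{proof}

\begin{example}
Let $M$ be the real unit interval, and identify $x\in M$ with the set $[0,x)$.
Then $B(M)$ consists of the finite unions of intervals $[u,v)$, the morphism
$\phi$ is length, and $\rho_c$ turns the segment $[0,c)$ over. For instance,
$$
[0.1,0.3)\cup[0.6,0.9)\xrightarrow{\rho_{0.3}}[0,0.2)\cup[0.6,0.9)
\xrightarrow{\rho_{0.6}}[0.4,0.9)\xrightarrow{\rho_{0.9}}[0,0.5).
$$
\end{example}

\begin{corollary}\label{cor:sort}
If $a\leq b$ in $B(M)$, then some product $g$ of reflections satisfies
$g(a)=\phi(a)$ and $g(b)=\phi(b)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:sort} to $b\leq1$ to get $g_1$, and then to
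$g_1(a)\leq\phi(b)$ to get $g_2$. Since $\phi(g_1(a))=\phi(a)$, we can take
$g=g_2\circ g_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Write $G=G(M)$. The morphism $\phi$ is constant on orbits, and
$a\sim_G\phi(a)$ by Lemma~\ref{lem:sort}. Hence
\begin{equation}\label{eq:fibres}
a\sim_G b\iff\phi(a)=\phi(b).
\end{equation}

(MVP1): Let $f\in G$ and $a,f(a)\leq b$. By Corollary~\ref{cor:sort}, there are
$g_1,g_2\in G$ sending the pairs $(a,b)$ and $(f(a),b)$, respectively, to the
same pair $(\phi(a),\phi(b))$. Take $h=g_2^{-1}\circ g_1$.

(MVP2): Put $w=\phi(a)\wedge\phi(b)\in M$. As $\phi$ is monotone and constant on
orbits, $\phi(z)\leq w$ for every $z\in L(a,b)$. Let $x\in L(a,b)$. By
Corollary~\ref{cor:sort}, there is $g\in G$ with $g(x)=\phi(x)$ and
$g(a)=\phi(a)$. Put
$$
m=g^{-1}(w)=a\wedge g^{-1}(\phi(b)).
$$
Then $m\in L(a,b)$ because $\phi(b)\sim_G b$, and $x\leq m$ because
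$g(x)=\phi(x)\leq w$. If $m\leq z\in L(a,b)$, then $w=\phi(m)\leq\phi(z)\leq w$,
so $\phi(z\setminus m)=0$. By \eqref{eq:fibres}, $z\setminus m\sim_G0$, which
means that $z=m$. Thus $m$ is maximal.

By \eqref{eq:fibres}, $[a]\mapsto\phi(a)$ is a bijection onto $M$ with inverse
$x\mapsto[x]$. It is a morphism because $\phi$ is one. If $x\oplus y$ exists in
$M$, then $(x\oplus y)\setminus x$ is disjoint from $x$, and it belongs to $[y]$
by \eqref{eq:fibres}. Hence $[x]\oplus[y]$ exists and equals $[x\oplus y]$, so
the inverse is a morphism as well.
\end{proof}

The proof uses only that $G$ preserves $\phi$ and contains the reflections.
Theorem~\ref{thm:second} therefore holds for every subgroup of $G(M)$ that
contains all the $\rho_c$, and in particular for the group they generate.

\end{document}
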